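\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{Theor}{Theorem}
\newtheorem{Corol}{Corollary}
\newtheorem*{MotI}{Motivation I}
\newtheorem*{MotII}{Motivation II}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[A short proof of the stabilization of cycles]
{A short proof of the stabilization of heterodimensional cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C29, 37D20, 37D30}
\keywords{heterodimensional cycle, homoclinic class, blender, robust cycle}

\begin{abstract}
Bonatti, D\'iaz and Kiriki proved that a heterodimensional cycle of coindex one
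can be stabilized if it is non-twisted, if it has a non-real central multiplier,
or if one of its saddles has a non-trivial homoclinic class. We give a short
proof that uses only classical hyperbolic theory and works in every $C^r$
topology, $1\le r\le\infty$. We first split the non-transverse heteroclinic
orbit into four, and then unfold the four orbits independently. Two of them give
the branches of a blender, and the other two attach it to the saddles.
\end{abstract}
\maketitle

\section{Introduction}

A conjecture of Palis \cite{P} asserts that, up to approximation, the failure of
hyperbolicity is always due to a homoclinic tangency or a heterodimensional
cycle. When attached to periodic orbits, both configurations disappear under
generic perturbations. One therefore asks when they can be made robust without
losing track of the initial saddles. Newhouse \cite{N} did this for tangencies
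on surfaces. Near any heterodimensional cycle of coindex one, Bonatti and D\'iaz
\cite{BD08} found robust cycles. Their relation to the initial saddles is the
subject of the two results that motivate this paper.

\begin{MotI}[Bonatti, D\'iaz and Kiriki \cite{BDK}]
A coindex one cycle can be $C^1$-stabilized in each of these cases: it is
non-twisted, it has a non-real central multiplier, or one of its saddles has a
transverse homoclinic orbit.
\end{MotI}

\begin{MotII}[Li and Turaev \cite{LT}]
The corresponding statements hold in the $C^r$ topology, $r\ge2$.
\end{MotII}

Both proofs are long, and they treat the different kinds of cycles separately.
Our purpose is to give one short argument for all of them. The contribution is
the proof, as the conclusions are known from \cite{BDK,LT}.

Throughout, $1\le r\le\infty$ and $f$ is a $C^r$-diffeomorphism of a closed
manifold. The period of a saddle $P$ is $\pi(P)$, the invariant manifolds of its
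orbit are $W^s(P)$ and $W^u(P)$, and its \emph{$s$-index} is $\dim W^s(P)$. A
\emph{basic set} is a transitive, locally maximal hyperbolic set. We usually
denote a saddle and its continuations by the same letter.

\begin{definition}[Cycles and stabilization]
Basic sets $\Lambda$ and $\Sigma$ of different $s$-indices form a
\emph{(heterodimensional) cycle} if $W^u(\Lambda)\cap W^s(\Sigma)$ and
$W^u(\Sigma)\cap W^s(\Lambda)$ are non-empty. The cycle has \emph{coindex one}
if the indices differ by one. It is \emph{robust} if the continuations of the
two sets form a cycle for all $C^1$-nearby diffeomorphisms. A cycle of $f$
between saddles $P$ and $Q$ \emph{can be $C^r$-stabilized} if $f$ is a
$C^r$-limit of diffeomorphisms having a robust cycle between basic sets
$\Lambda\ni P$ and $\Sigma\ni Q$.
\end{definition}

A $C^r$-limit of cycles that can be $C^r$-stabilized has the same property, so
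we may perturb $f$ several times in succession. From now on $P$ and $Q$ have
$s$-indices $s+1$ and $s$, and the manifold has dimension $d=s+1+u$. An orbit in
$W^u(P)\cap W^s(Q)$ will be called a \emph{connection}. The homoclinic class of
a saddle is \emph{non-trivial} if the saddle has a transverse homoclinic orbit.

\begin{Theor}\label{t.homoclinic}
A coindex one cycle between $P$ and $Q$ can be $C^r$-stabilized if the
homoclinic class of $P$ or that of $Q$ is non-trivial.
\end{Theor}

\begin{Corol}\label{c.two}
A coindex one cycle with two distinct connections can be $C^r$-stabilized.
\end{Corol}

\subsection{Multipliers and twisting of a cycle}

The cycle has \emph{positive central multipliers} if each of $Df^{\pi(P)}(P)$
and $Df^{-\pi(Q)}(Q)$ has only one contracting eigenvalue of maximal modulus,
counted with multiplicity, and this eigenvalue is positive. In that case the
strong stable manifold of $P$ divides $W^s_\loc(P)$ into two sides, and the
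strong unstable manifold of $Q$ does the same to $W^u_\loc(Q)$. Orientations of
the two eigenlines $E^c(P)$ and $E^c(Q)$ label the sides as positive and
negative.

\begin{definition}[Non-twisted cycles]\label{d.nontwisted}
A cycle with positive central multipliers is \emph{non-twisted} if there are
points $Y\in W^u(P)\cap W^s(Q)$ and $X\in W^u(Q)\cap W^s(P)$ such that
\begin{enumerate}[(i)]
\item the closure of the orbit of $Y$ has a dominated splitting
$E^{ss}\oplus E^c\oplus E^{uu}$ with dimensions $s,1,u$, and
\item for some continuous invariant orientation of $E^c$, the orbit of $X$
leaves $Q$ on the positive side and reaches $P$ on the negative side.
\end{enumerate}
\end{definition}

\begin{Theor}\label{t.main}
A coindex one cycle between two saddles can be $C^r$-stabilized if
\begin{enumerate}[{\bf(A)}]
\item it does not have positive central multipliers, or
\item it has positive central multipliers and is non-twisted.
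\end{enumerate}
\end{Theor}

\begin{remark}
For $r=1$ these statements contain Theorems 1--3 of \cite{BDK}. Non-real central
multipliers fall under (A). In \cite[Section 4.2]{BDK} a cycle is called
non-twisted if it is a $C^1$-limit of affine models (``simple cycles'') of one
of two kinds. In the first kind a central multiplier is negative, so (A)
applies. In the second kind both are positive and the map along the connection
preserves the central orientation. These models satisfy
Definition~\ref{d.nontwisted}: the coordinate splitting gives (i), and the orbit
of $X$ goes from central coordinate $1$ near $Q$ to $-1$ near $P$. Finally, the
bi-accumulated cycles of \cite[Theorem 3(B)]{BDK} have transverse homoclinic
orbits by definition, so Theorem~\ref{t.homoclinic} applies to them.
\end{remark}

We deduce both theorems from the following special case of
Corollary~\ref{c.two}, whose proof involves no signs.

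\begin{Theor}\label{t.four}
A coindex one cycle with four distinct connections can be $C^r$-stabilized.
\end{Theor}

Some cycles cannot be stabilized \cite{BD12}. The results above constrain them
as follows.

\begin{Corol}
If a coindex one cycle between $P$ and $Q$ cannot be $C^r$-stabilized, then it
has positive central multipliers and exactly one connection, it is not a
$C^r$-limit of non-twisted cycles between $P$ and $Q$, and both homoclinic
classes are trivial.
\end{Corol}

\section{Ingredients of the proofs}

\subsection{Earlier proofs}
The proof in \cite{BDK} imports from \cite{BD08} a reduction to real
multipliers, an affine normal form, and the creation of blenders from strong
homoclinic intersections of saddle-nodes. It then builds a suitably placed
saddle-node. Twisted cycles require in addition the construction of new saddles.
The proof in \cite{LT} estimates first return maps near a cycle with one
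connection, and distinguishes two types of real cycles, saddle-foci and double
foci. It also covers generic two-parameter families, analytic maps and flows,
which we do not consider.

\subsection{One connection for each task}
Stabilization needs four objects: two return maps forming a blender, a disk of
$W^u(P)$ relating the blender to $P$, and a disk of $W^s(Q)$ crossing it. The
difficulties with signs come from asking one connection to produce all four. If
there are four connections, each has its own splitting parameter and need only
produce one object. Moreover, connections are easy to multiply. If both saddles
have transverse homoclinic orbits, then near a connection there are two almost
parallel leaves of $W^u(P)$ and two of $W^s(Q)$. After the two gaps are matched,
the leaves meet in pairs. All these steps follow from one limit formula,
Lemma~\ref{l.limit}, which is the same for real and non-real multipliers.

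This multiplication and separate use of connections is, as far as we know, new.
The following ingredients are not, although we prove the versions we need.
Blenders and their covering argument come from \cite{BD96}, see also
\cite[Chapter 6]{BDV}. Writing return maps in implicit form goes back to
Shilnikov \cite{Sh}. The use of an irrational ratio of central exponents to
obtain limit return maps is taken from \cite{LT}. Berger, Crovisier and Pujals
\cite{BCP} rescale two branches to a nearly affine blender for surface
endomorphisms. The choice of parameter in Proposition~\ref{p.both} extends the
one in \cite[Section 5.1]{BDK}, and Corollary~\ref{c.two} is derived from
Theorem~\ref{t.homoclinic} as in \cite{BDK}.

\subsection{Classical tools}
We use the inclination lemma, the cone criterion for hyperbolicity, and the
persistence and continuity of basic sets, local (strong) invariant manifolds and
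dominated splittings, see \cite{KH,BDV}. We also use two classical facts.
\begin{enumerate}[(F1)]
\item (Sternberg \cite{St}.) A $C^\infty$-diffeomorphism is
$C^\infty$-linearizable near a fixed point whose eigenvalues satisfy no relation
$\sigma_i=\prod_j\sigma_j^{k_j}$ with integers $k_j\ge0$, $\sum k_j\ge2$.
\item (Birkhoff--Smale construction, see \cite{N,KH}.) If a saddle is
homoclinically related to a periodic point of a horseshoe, that is, their
invariant manifolds meet transversely in both directions, then some basic set
contains the saddle and the horseshoe.
\end{enumerate}
No result on heterodimensional cycles or blenders is assumed.

\subsection{Organization of the paper}
Section~\ref{s.blender} gives a criterion for robust cycles and
Section~\ref{s.linear} proves the limit formula. In Section~\ref{s.generation}
we create homoclinic orbits and new connections. Theorem~\ref{t.four} is proved
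in Section~\ref{s.four} and the remaining results in Section~\ref{s.end}.

\section{Blenders and robust cycles}\label{s.blender}

Let $C=[-1,1]^d$, with points $V=(z,\tau,y)\in\RR^s\times\RR\times\RR^u$, and
identify $2C=[-2,2]^d$ with a subset of the manifold by a chart. In this section
all norms are maximum norms. Put $\eta=1/40$. A $C^1$ map on a cube is
\emph{small} if both the map and its derivative have norm less than $\eta$
everywhere.

\begin{definition}[Branches]
A \emph{branch with center $c$} of a diffeomorphism $g$ is an equation
\begin{equation}\label{e.branch}
(\bar z,\bar\tau,y)=(0,\kappa\tau+c,0)+R(V,\bar V),\qquad V,\bar V\in2C,
\end{equation}
with $|\kappa|=2/3$ and $R$ small, together with an integer $k\ge1$, such that
for every solution the first return of $V$ to $2C$ occurs at time $k$ and equals
$\bar V$. Two branches are \emph{disjoint} if no point $V$ is the first entry of
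solutions of both.
\end{definition}

\begin{proposition}[Criterion for robust cycles]\label{p.criterion}
Suppose that
\begin{enumerate}
\item $g$ has disjoint branches with centers $c_1=1/4$ and $c_2=-1/4$,
\item $W^s(P)\supset C\cap\{y=0\}$ and $W^u(Q)\supset C\cap\{z=0\}$,
\item $W^u(P)$ contains a graph $(z,\tau)=\gamma^u(y)$, $|y|\le1$, and $W^s(Q)$
contains a graph $(\tau,y)=\gamma^s(z)$, $|z|\le1$, with $\gamma^u$ and
$\gamma^s$ small.
\end{enumerate}
Then $g$ has a robust cycle between a basic set $\Lambda\ni P$ and the orbit of
$Q$.
\end{proposition}

\begin{proof}
Let $G_i$ be the right side of \eqref{e.branch} for the branch $i$. It is
$\frac34$-Lipschitz and maps $C\times C$ into the interior of $C$. A
\emph{chain} with itinerary $(\omega_j)$ is a sequence of points $V_j\in C$,
indexed by an interval of $\ZZ$, such that $(V_j,V_{j+1})$ solves the branch
$\omega_j$. The distance between two chains with the same itinerary at a time
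$j$ is at most $\frac34$ of their largest distance at the times $j-1,j,j+1$.
Hence, if both are defined and have the same itinerary on $[j-n,j+n]$,
\begin{equation}\label{e.close}
|V_j-V_j'|\le2\,(3/4)^n.
\end{equation}

\smallskip\noindent\emph{(I) The horseshoe.}
Given $\omega\in\{1,2\}^\ZZ$, the rule
\begin{equation}\label{e.rule}
\text{replace each $(z_{j+1},\tau_{j+1},y_j)$ by $G_{\omega_j}(V_j,V_{j+1})$}
\end{equation}
is a contraction of $C^\ZZ$. So there is exactly one chain over $\ZZ$ with
itinerary $\omega$. The map $\omega\mapsto V_0$ is continuous by
\eqref{e.close}, is injective by (1), and conjugates the shift to the first
return map. Let $\Gamma$ be the union of the orbits of these points.

By the implicit function theorem, the solutions of \eqref{e.branch} form a
$d$-dimensional manifold near $C\times C$, which is therefore open in the graph
of $g^k$. This has two consequences. First, the visits to $C$ of an orbit that
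stays near $\Gamma$ form a chain, so $\Gamma$ is locally maximal. Second, along
any chain a tangent vector $v$ and its image $\bar v=Dg^k(v)$ satisfy
\[
|(\bar v_z,\bar v_\tau,v_y)|\le\tfrac34\max(|v|,|\bar v|).
\]
Thus the cone $\{|v|=|v_y|\}$ is strictly invariant and expanded by a factor at
least $4/3$ under the returns. The same holds for $\{|v|=|(v_z,v_\tau)|\}$ under
their inverses. So $\Gamma$ is a horseshoe of $s$-index $s+1$.

\smallskip\noindent\emph{(II) Relation with $P$.}
Let $S\in\Gamma$ be the periodic point with constant itinerary $1$, and use this
itinerary. Supplementing \eqref{e.rule} with ``replace $(z_0,\tau_0)$ by
$\gamma^u(y_0)$'' gives a chain over $[0,\infty)$ starting on the graph of
$\gamma^u$. Supplementing it with ``replace $y_0$ by $0$'' gives a chain over
$(-\infty,0]$ ending on $\{y=0\}$. By \eqref{e.close} we obtain points of
$W^u(P)\cap W^s(S)$ and of $W^s(P)\cap W^u(S)$. Both intersections are
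transverse, because the graph is tangent to the first cone and $\{y=0\}$ to the
second. By (F2) there is a basic set $\Lambda\supset\Gamma\cup\{P\}$.

\smallskip\noindent\emph{(III) Robustness.}
Let $g'$ be $C^1$-close to $g$. The transverse intersection of $W^u(Q)$ and
$W^s(P)$ given by (2) persists. It remains to show that $W^s(Q)$ meets
$W^u(\Lambda_{g'})$.

Substituting $g^k\circ(g')^{-k}(\bar V)$ for $\bar V$ in \eqref{e.branch} gives
an equation of the same form on $C\times C$, with $R$ still small, whose
solutions satisfy $\bar V=(g')^k(V)$. From now on we use these equations. Their
chains satisfy \eqref{e.close}. Those over $\ZZ$ are uniformly close to the
chains of $g$, so they lie in $\Lambda_{g'}$.

Call \emph{$s$-disk} the graph of a $2\eta$-Lipschitz map
\[
\gamma=(\gamma_\tau,\gamma_y)\colon[-1,1]^s\to
[-\tfrac12,\tfrac12]\times[-1,1]^u.
\]
By (3), $W^s(Q)$ contains an $s$-disk $D_0$ for $g'$. We claim that for every
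$s$-disk $\bar D$ there are an $s$-disk $D$ and a branch such that each $V\in D$
belongs to a solution $(V,\bar V)$ with $\bar V\in\bar D$.

Let $\bar D$ be the graph of $\gamma$ and choose a branch with
$|\gamma_\tau(0)-c|\le1/4$. For fixed $z$, the solutions with $V=(z,\tau,y)$ and
$\bar V=(\bar z,\gamma(\bar z))$ are the fixed points of
\[
(\bar z,\tau,y)\longmapsto
\big(R_z,\ \kappa^{-1}(\gamma_\tau(\bar z)-c-R_\tau),\ R_y\big),
\qquad (R_z,R_\tau,R_y)=R(V,\bar V).
\]
This map sends $C$ into $\frac12C$, since $\frac32(\frac14+3\eta)<\frac12$. Its
Lipschitz constant is at most $\frac92\eta<\frac14$, and it is
$\frac32\eta$-Lipschitz in the parameter $z$. Its fixed point is therefore a
$2\eta$-Lipschitz function of $z$, which proves the claim.

By the claim there are arbitrarily long chains ending in $D_0$. By compactness
there is a chain over $(-\infty,0]$ with $V_0\in D_0$. Extend its itinerary to
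$\ZZ$ and apply \eqref{e.close} to get $V_0\in W^u(\Lambda_{g'})$.
\end{proof}

\section{Linearized cycles and their unfoldings}\label{s.linear}

\subsection{Linearized diffeomorphisms}

\begin{definition}\label{d.linear}
A $C^\infty$-diffeomorphism $f$ is \emph{linearized} if there are smooth charts
$(x,y)\in\RR^{s+1}\times\RR^u$ centered at $P$ and
$(z,w)\in\RR^s\times\RR^{u+1}$ centered at $Q$, and multiples $p,q$ of the
periods, such that
\[
f^p(x,y)=(Ax,\hat A^{-1}y),\qquad f^{-q}(z,w)=(\hat B^{-1}z,Bw)
\]
near the origins, where $A,\hat A,B,\hat B$ are linear contractions for suitable
norms, and if there are real numbers $\lambda,\mu$ with
\[
\lambda^{-n}A^n\to\Pi_P\ne0,\qquad \mu^{-n}B^n\to\Pi_Q\ne0,\qquad
\log|\lambda|/\log|\mu|\notin\QQ.
\]
\end{definition}

The limits are projections, with $\Pi_PA=\lambda\Pi_P$ and $\Pi_QB=\mu\Pi_Q$.
They need not have rank one, and this is how non-real multipliers are included.

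\begin{lemma}\label{l.linear}
Fix finitely many heteroclinic orbits of $f$ between $P$ and $Q$. Then $f$ is a
$C^r$-limit of linearized diffeomorphisms having heteroclinic orbits uniformly
close to the given ones. If the central multipliers are positive, one can take
$p=\pi(P)$ and $q=\pi(Q)$. Otherwise one can obtain $\lambda<0$ or $\mu<0$.
\end{lemma}

\begin{proof}
By smoothing $f$ and perturbing near $P$ and $Q$, we can give $Df^{\pi(P)}(P)$
and $Df^{-\pi(Q)}(Q)$ any values close to the initial ones. Write the initial
ones in block triangular form, each diagonal block being a real number or a
conformal $2\times2$ matrix with non-real eigenvalues. A double real eigenvalue
can be perturbed to a non-real pair. So, if the central multipliers are not
positive, we can arrange that in one of the two maps the contracting block of
largest modulus is unique and is negative or non-real.

Rescale the blocks slightly so that the logarithms of their moduli, for both
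maps together, are linearly independent over $\QQ$. Rotate each $2\times2$ block
slightly so that one of its powers is a negative scalar. Taking logarithms of
moduli shows that there are no resonances, so (F1) provides the charts. If the
largest contracting block at $P$ is real, take $p=\pi(P)$. Otherwise take the
multiple of $\pi(P)$ that turns this block into a negative scalar. Do the same
at $Q$. The resulting diffeomorphism $f'$ is linearized.

To restore the heteroclinic orbits, fix beforehand a point $Z$ in each of them
and disjoint closed balls around these points, containing no other point of the
closures of the orbits. Near $Z$ there are points $Z'$ and $Z''$ in the relevant
unstable and stable manifolds of $f'$, whose backward and forward orbits,
respectively, stay close to that of $Z$. Precompose $f'$ with a
$C^\infty$-small diffeomorphism supported in the balls and taking each $Z'$ to
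$Z''$.
\end{proof}

A number $\rho\ne0$ is \emph{admissible} if $\lambda^{n_j}/\mu^{m_j}\to\rho$ for
some $n_j,m_j\to\infty$. By irrationality, using even exponents, \emph{every
positive number is admissible}. Increasing one exponent by one, we see that
\emph{every $\rho\neq0$ is admissible if $\lambda<0$ or $\mu<0$}.

\subsection{Marked orbits and transitions}\label{ss.marked}

Let $f$ be linearized. We \emph{mark} finitely many points on distinct orbits:
one point $X\in W^u(Q)\cap W^s(P)$, some points $Y$ on connections, and possibly
transverse homoclinic points $H$ of $P$ and $K$ of $Q$. Take neighborhoods
$U_P$, $U_Q$ of the saddles that are products of two closed balls in the charts,
so small that the linear formulas hold on them and
\[
N=\bigcup_{i=0}^pf^i(U_P)\cup\bigcup_{i=0}^qf^{-i}(U_Q)
\]
contains no marked point. The local invariant manifolds are the coordinate
planes in $U_P$ and $U_Q$. An application of $f^p$ within $U_P$, or of $f^q$
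within $U_Q$, is a \emph{linear step}.

For each marked point $Z$ choose a backward iterate $Z^-$ and a forward iterate
$Z^+$ in the interiors of the local unstable and local stable manifolds,
respectively. The \emph{transition} $T_Z$ is the iterate of $f$ taking a
neighborhood of $Z^-$ to one of $Z^+$. We regard the coordinates at both ends as
functions near $Z$, and write
\[
X^-=(0,w_X),\quad X^+=(x_X,0),\quad H^+=(x_H,0),\quad K^-=(0,w_K).
\]
Take small disjoint balls $U_Z$ around the marked points. We require them to
avoid $N$ and all the non-zero iterates of these balls that occur during the
transitions.

Let $h$ be an affine map close to the identity. By a perturbation of $f$ in
$U_Z$, made with a fixed bump function, we can \emph{replace $T_Z$ by
$h\circ T_Z$} on a fixed neighborhood of $Z^-$. The linear steps and the other
transitions are unchanged, so the new diffeomorphism is linearized. It tends to
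$f$ in the $C^\infty$ topology as $h\to\mathrm{id}$. Apart from
Lemma~\ref{l.linear}, all our perturbations are of this kind.

Suppose that $Y$ is \emph{quasi-transverse}, that is,
$T_YW^u(P)\cap T_YW^s(Q)=\{0\}$. These spaces are the kernels of $dx$ and $dw$,
so $(x,w)$ embeds a neighborhood of $Y$ as a hypersurface of $\RR^{d+1}$ through
$0$. Hence there are smooth maps $F,\mathcal Y,\mathcal Z$ defined near $0$,
with $F$ real valued, $F(0)=0$ and $DF(0)\ne0$, such that for small $\xi=(x,w)$
\begin{equation}\label{e.F}
F(\xi)=0\ \Longrightarrow\ T_Y\big(x,\mathcal Y(\xi)\big)
=\big(\mathcal Z(\xi),w\big).
\end{equation}
Write $DF(0)(x,w)=\ell_Q(w)-\ell_P(x)$. Then
\begin{equation}\label{e.forms}
\ell_P\circ dx=\ell_Q\circ dw\quad\text{at }Y.
\end{equation}
Since $dx$ and $dw$ are onto, both $\ell_P$ and $\ell_Q$ are non-zero. We attach
to $Y$ the linear forms
\[
\alpha=\ell_P\circ\Pi_P,\qquad\beta=\ell_Q\circ\Pi_Q.
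\]
If $X$ is a transverse intersection, let $e$ span the line
$T_XW^u(Q)\cap T_XW^s(P)$.

\begin{lemma}\label{l.generic}
After an arbitrarily small perturbation the marking is \emph{generic}, meaning
that $X$ is transverse, every marked $Y$ is quasi-transverse, and for the forms
of every marked $Y$ the numbers
\[
\alpha(x_X),\quad\beta(w_X),\quad\alpha(dx(e)),\quad\beta(dw(e)),\quad
\alpha(x_H),\quad\beta(w_K)
\]
are non-zero (the last two when $H$, $K$ are marked).
\end{lemma}

\begin{proof}
Composing $T_Z$ with affine maps, we can move $Z^-$ and $Z^+$ within their local
manifolds and change $DT_Z(Z^-)$, freely and independently. This gives
transversality and quasi-transversality. Next compose $DT_Y(Y^-)$ with linear
maps close to the identity, acting only on $x$ at one end and only on $w$ at the
other. This moves $\ell_P$ and $\ell_Q$ freely, so we get $\alpha,\beta\ne0$ for
every $Y$. The same operation at $X$ moves the non-zero vectors $dx(e)$ and
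$dw(e)$ freely. It remains to move these vectors and the points
$x_X,w_X,x_H,w_K$ off finitely many hyperplanes.
\end{proof}

\subsection{Unfolding a connection}

Fix a generic marking, a marked point $Y$, an admissible $\rho$ with its
sequence $(n,m)=(n_j,m_j)$, and a vector $v$ with $\ell_Q(v)=1$. The
\emph{unfolding of $Y$ with parameters $(\rho,t,\theta)$} is the sequence of
diffeomorphisms $g_j$ obtained by replacing $T_Y$ by $h\circ T_Y$, where
\[
h^{-1}(z,w)=(z,\theta w-\mu^mtv).
\]
For $t$ bounded, $g_j\to f$ as $j\to\infty$ and $\theta\to1$.

\begin{lemma}[Limit formula]\label{l.limit}
Let $t$ range over a bounded interval and $\theta$ over a small neighborhood of
$1$. For large $j$ there are maps $\Phi_j$ of $(x,y)\in U_P$, $(z,w)\in U_Q$,
$t$ and $\theta$, converging in the $C^1$ topology to
\[
\Phi=\big(z,\ \theta\beta(w)-\rho\,\alpha(x)-t,\ y\big),
\]
with the following property. If $\Phi_j=0$, then the $g_j$-orbit of $(x,y)$
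reaches $(z,w)$ after $n$ linear steps in $U_P$, the transition along $Y$, and
$m$ linear steps in $U_Q$.
\end{lemma}

\begin{proof}
Put $\xi=(A^nx,\ \theta B^mw-\mu^mtv)$ and
\[
\Phi_j=\big(z-\hat B^m\mathcal Z(\xi),\ \mu^{-m}F(\xi),\
y-\hat A^n\mathcal Y(\xi)\big).
\]
If $\Phi_j=0$, then by \eqref{e.F} the three stages of the orbit are
\[
(x,y)\longmapsto(A^nx,\mathcal Y(\xi))\longmapsto
(\mathcal Z(\xi),B^mw)\longmapsto(z,w).
\]
The maps $\mu^{-m}\xi$ converge in $C^1$ to $(\rho\Pi_Px,\ \theta\Pi_Qw-tv)$.
As $F$ is $C^1$ and $F(0)=0$, the maps $\mu^{-m}F(\xi)$ converge in $C^1$ to
$DF(0)$ applied to this limit, which is $\theta\beta(w)-\rho\alpha(x)-t$.
Finally, $\hat A^n$ and $\hat B^m$ tend to $0$.
\end{proof}

Consider small disks
\[
\Delta^u\subset\{z=0,\ \beta(w)=\beta(w_X)\},\qquad
\Delta^s\subset\{y=0,\ \alpha(x)=\alpha(x_X)\}
\]
of dimensions $u$ and $s$, centered at $X^-$ and $X^+$. They are hypersurfaces
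of $W^u(Q)$ and $W^s(P)$, and by genericity they are not tangent to the
corresponding iterates of $e$. Therefore
\begin{equation}\label{e.transverse}
T_X(\Delta^u)\pitchfork W^s_\loc(P)\quad\text{and}\quad
T_X(W^u_\loc(Q))\pitchfork\Delta^s\quad\text{at }X^+.
\end{equation}

\begin{lemma}\label{l.disks}
Unfold $Y$ with parameters $(\rho,t,1)$, and let $x_0=0$ or $x_0=x_H$.
\begin{enumerate}[{\bf(A)}]
\item If $\rho\,\alpha(x_0)+t=\beta(w_X)$, then $W^u(P,g_j)$ contains disks
converging to $\Delta^u$ in $C^1$.
\item If $\rho\,\alpha(x_X)+t=0$, then $W^s(Q,g_j)$ contains disks converging to
$\Delta^s$ in $C^1$.
\end{enumerate}
These inclusions survive perturbations of the transitions along $X$ and along
the other marked connections.
\end{lemma}

\begin{proof}
Let $D$ be a small disk through $(x_0,0)$ in $W^u_\loc(P)$ or in
$T_H(W^u_\loc(P))$. It is a graph over $y$. Near $(x_0,0,0,w_X)$, the
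restriction of $\Phi$ to $D\times U_Q$ is a submersion with zero set
$\{(x_0,0)\}\times\Delta^u$. By the implicit function theorem, the zero sets of
the restrictions of $\Phi_j$ converge to it in $C^1$. Their projections to $U_Q$
are the disks in (A). For (B), restrict to $U_P\times\{w=0\}$ instead and
project to $U_P$. Only linear steps and the transitions along $Y$ and $H$ were
used.
\end{proof}

\section{Generation of homoclinic orbits and connections}\label{s.generation}

\subsection{Homoclinic orbits for both saddles}

\begin{proposition}\label{p.both}
Let $f$ be linearized, with a generic marking. Suppose that for some marked $Y$,
some admissible $\rho$, and $x_0=0$ or $x_0=x_H$,
\begin{equation}\label{e.sign}
\rho\,\big(\alpha(x_0)-\alpha(x_X)\big)=\beta(w_X).
\end{equation}
Then $f$ is a $C^\infty$-limit of linearized diffeomorphisms with a cycle
between $P$ and $Q$ for which both homoclinic classes are non-trivial.
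\end{proposition}

\begin{proof}
With $t=-\rho\,\alpha(x_X)$ both parts of Lemma~\ref{l.disks} apply. They give
disks $\Delta^u_j\subset W^u(P,g_j)$ and $\Delta^s_j\subset W^s(Q,g_j)$. Both
$T_X(\Delta^u_j)$ and $\Delta^s_j$ contain points tending to $X^+$. Composing
$T_X$ with translations tending to zero, we make these disks meet, which gives a
connection. For large $j$ the transverse intersection $X$ persists, and so do
the two in \eqref{e.transverse}. The latter are now transverse homoclinic points
of $P$ and of $Q$.
\end{proof}

\subsection{Doubling a connection}

\begin{proposition}\label{p.double}
Let $f$ be linearized, with a cycle having at least $k\ge1$ connections and with
both homoclinic classes non-trivial. Then $f$ is a $C^\infty$-limit of
diffeomorphisms with the same properties and at least $k+1$ connections.
\end{proposition}

\begin{proof}
Mark $X$, $H$, $K$ and $k$ connections, make the marking generic, and let $Y$ be
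on one of these connections. Put $x_1=x_H$, $x_2=Ax_H$ and
$\{w_1,w_2\}=\{w_K,Bw_K\}$. Since $\alpha\circ A=\lambda\alpha$ and
$\beta\circ B=\mu\beta$, we have $\alpha(x_1)\ne\alpha(x_2)$ and
$\beta(w_1)\ne\beta(w_2)$. Order $w_1,w_2$ so that
\[
\rho=\frac{\beta(w_1)-\beta(w_2)}{\alpha(x_1)-\alpha(x_2)}>0.
\]
Then $\rho$ is admissible, and $t_0=\beta(w_i)-\rho\,\alpha(x_i)$ does not
depend on $i$.

The transitions $T_H$, $T_K$ and one linear step provide, for $i=1,2$, disks
$D_i\subset W^u(P)$ through $(x_i,0)$ and $D_i'\subset W^s(Q)$ through
$(0,w_i)$. They are graphs over $y$ and $z$, respectively, and they remain in
these manifolds when $Y$ is unfolded. Parametrize them by these coordinates and
consider the system
\[
\Phi\big(D_i(y_i),D_i'(z_i),t,\theta\big)=0,\qquad i=1,2,
\]
of $2d$ equations in the $2d$ unknowns $y_1,z_1,y_2,z_2,t,\theta$. It has the
solution $y_i=0$, $z_i=0$, $t=t_0$, $\theta=1$, which is non-degenerate because
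$\beta(w_1)\ne\beta(w_2)$. So for large $j$ the system with $\Phi_j$ in place of
$\Phi$ has a solution, with $(t_j,\theta_j)\to(t_0,1)$. The corresponding
diffeomorphisms tend to $f$. By Lemma~\ref{l.limit} they have a connection from
$D_1$ to $D_1'$ and one from $D_2$ to $D_2'$.

Each of these two orbits visits $U_H$ and $U_Y$ exactly once, and their travel
times from $U_H$ to $U_Y$ differ by $p$. Hence they are distinct. The other
marked orbits do not visit $U_Y$ and are unchanged.
\end{proof}

\section{Cycles with four connections. Proof of Theorem~\ref{t.four}}
\label{s.four}

By Lemmas~\ref{l.linear} and \ref{l.generic} we may assume that $f$ is
linearized, with a generic marking $X,Y_1,\dots,Y_4$. Let $\alpha_i,\beta_i$ be
the forms of $Y_i$. We unfold the four connections simultaneously, all with
$\theta=1$, and verify the hypotheses of Proposition~\ref{p.criterion}.

\subsection{The cube}
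Near $X$ we have $W^u(Q)\supset\{z=0\}$ and $W^s(P)\supset\{y=0\}$. By
transversality there is a function $\tau$ such that $(z,\tau,y)$ is a chart
centered at $X$ with $\partial_\tau=e$ at $X$. In this chart put
\[
a_i=\alpha_i\circ x,\qquad b_i=\beta_i\circ w,\qquad
a_i'=\partial_\tau a_i(0),\qquad b_i'=\partial_\tau b_i(0).
\]
By genericity $a_i',b_i'\ne0$. For small $\delta>0$, embed $2C$ in $U_X$ by
\[
\Psi(z,\tau,y)=(\delta^2z,\ \delta\tau,\ \delta^2y).
\]
Hypothesis (2) holds in this cube, since $T_X$ will not be changed. As
$\delta\to0$,
\begin{equation}\label{e.rescale}
\frac{a_i\circ\Psi-a_i(0)}{\delta}\to a_i'\,\tau,\qquad
\frac{b_i\circ\Psi-b_i(0)}{\delta}\to b_i'\,\tau
\qquad\text{in }C^1(2C).
\end{equation}

\subsection{The two branches}
For $i=1,2$, unfold $Y_i$ with
\[
\rho_i=\tfrac23\,|b_i'/a_i'|,\qquad
t_i=b_i(0)-\rho_i\,a_i(0)+\delta\,c_i\,b_i'.
\]
Evaluate $\Phi$ at the $(x,y)$-coordinates of $\Psi(V)$ and the
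$(z,w)$-coordinates of $\Psi(\bar V)$. The result is
\[
\big(\delta^2\bar z,\ \ b_i(\Psi(\bar V))-\rho_i\,a_i(\Psi(V))-t_i,\ \
\delta^2y\big).
\]
Divide the components by $\delta^2$, $\delta b_i'$ and $\delta^2$. By
\eqref{e.rescale}, as $\delta\to0$ the map so obtained converges in
$C^1(2C\times2C)$ to
\[
(\bar z,\bar\tau,y)-(0,\kappa_i\tau+c_i,0),\qquad
\kappa_i=\rho_ia_i'/b_i'=\pm\tfrac23.
\]
So for $\delta$ small, and then $j$ large, the equation $\Phi_j=0$ has the form
\eqref{e.branch} with $R$ small. By Lemma~\ref{l.limit}, each solution is joined
by an orbit segment whose length does not depend on the solution. By the choice
of the balls in Section~\ref{ss.marked}, the only one that this segment meets
between its ends is $U_{Y_i}$. Hence it is a first return to the cube, and the
two branches are disjoint. This is hypothesis (1).

\subsection{The two disks}
Unfold $Y_3$ with $\rho=1$, $t=\beta_3(w_X)$, and $Y_4$ with $\rho=1$,
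$t=-\alpha_4(x_X)$. By Lemma~\ref{l.disks} with $x_0=0$, the manifolds $W^u(P)$
and $W^s(Q)$ contain disks that converge in $C^1$, as $j\to\infty$, to
neighborhoods of $X$ in
\[
\{z=0,\ b_3=b_3(0)\}\quad\text{and}\quad\{y=0,\ a_4=a_4(0)\}.
\]
By \eqref{e.rescale}, in the cube these two sets converge in $C^1$ to
$\{z=0,\tau=0\}$ and $\{y=0,\tau=0\}$ as $\delta\to0$. So hypothesis (3) also
holds for $\delta$ small and then $j$ large.

Fix a small $\delta$ and let $j\to\infty$. The perturbed diffeomorphisms
converge to $f$ and satisfy Proposition~\ref{p.criterion}. This proves
Theorem~\ref{t.four}. \qed

\section{Proof of Theorems~\ref{t.homoclinic} and \ref{t.main}}\label{s.end}

By Lemmas~\ref{l.linear} and \ref{l.generic} we may assume that $f$ is
linearized, with a generic marking. It suffices to verify \eqref{e.sign}.
Indeed, Proposition~\ref{p.both} and three applications of
Proposition~\ref{p.double} then give four connections, and
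Theorem~\ref{t.four} applies.

\subsection{Proof of Theorem~\ref{t.main}}
We take $x_0=0$ and show that $\rho=-\beta(w_X)/\alpha(x_X)$ is admissible. In
case (A), Lemma~\ref{l.linear} gives $\lambda<0$ or $\mu<0$, so every non-zero
number is admissible.

In case (B), mark the points $X,Y$ of Definition~\ref{d.nontwisted}. The two
lemmas keep their orbits uniformly close to the initial ones. By the continuity
of dominated splittings and of local strong manifolds, (i) and (ii) still hold.
The images of $\Pi_P$ and $\Pi_Q$ are the oriented lines $E^c(P)$ and $E^c(Q)$,
and their kernels are the strong manifolds. So (ii) says that $\Pi_Px_X$ is a
negative vector and $\Pi_Qw_X$ a positive one.

Let $v^c\in E^c(Y)$ be positive. The directions of its backward iterates
\[
\big(A^{-n}dx(v^c),\ \hat A^n dy(v^c)\big)
\]
tend to the positive direction of $E^c(P)$. All the other eigenvalues of
$A^{-1}$ exceed $\lambda^{-1}$ in modulus, so $dx(v^c)$ must be a positive
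vector of $E^c(P)$. In the same way $dw(v^c)$ is a positive vector of $E^c(Q)$.
By \eqref{e.forms}, $\ell_P$ and $\ell_Q$ take the same value on these two
vectors. Hence the non-zero numbers $\alpha(x_X)$ and $\beta(w_X)$ have opposite
signs, and $\rho>0$. \qed

\subsection{Proof of Theorem~\ref{t.homoclinic}}
Passing to $f^{-1}$ and exchanging the saddles if necessary, we may assume that
$P$ has a transverse homoclinic point $H$, which we include in the generic
marking. Since $W^u(Q)$ meets $W^s(P)$ transversely, the inclination lemma gives
$u$-dimensional disks in $W^u(Q)$ converging to a neighborhood of $H$ in
$W^u(P)$. So $H$ is a limit of transverse intersections of $W^u(Q)$ with the
piece of $W^s(P)$ through $H$. Replace $X$ by one of them, with $X^+$ so close
to $H^+$ that
\[
\alpha(x_X)\,\alpha(x_H)>0.
\]
Make the new marking generic, keeping this inequality.

If $\alpha(x_X)\beta(w_X)<0$, then \eqref{e.sign} holds with $x_0=0$ and some
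$\rho>0$. Otherwise $\alpha(x_H)\beta(w_X)>0$. In that case replace $X^+$ by
$f^{kp}(X^+)$. This multiplies $\alpha(x_X)$ and $\alpha(dx(e))$ by $\lambda^k$
and leaves the other numbers in Lemma~\ref{l.generic} unchanged. For large $k$,
the number $\alpha(x_H)-\alpha(x_X)$ has the sign of $\beta(w_X)$, so
\eqref{e.sign} holds with $x_0=x_H$ and some $\rho>0$. \qed

\subsection{Proof of Corollary~\ref{c.two}}
Include both connections in the generic marking, and unfold the first with
parameters $(1,\beta(w_X),1)$. By Lemma~\ref{l.disks}(A) and
\eqref{e.transverse}, the saddle $P$ acquires a transverse homoclinic orbit. The
orbit of $X$ and the second connection are unchanged, so
Theorem~\ref{t.homoclinic} applies. \qed

\end{document}
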